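\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\bn}{{\bf n}}

\begin{document}

\title{Exact Wilson loop representation for Dirac monopoles\\
in $SU(N)$ lattice gauge theory with $\theta$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Dirac monopoles of arbitrary charge, integer or fractional,
in four-dimensional $SU(N)$ lattice gauge theory. We construct a
local gauge invariant topological charge $Q$ in their presence. It
has the correct classical continuum limit and is defined for almost
every lattice field. Up to a known constant, $e^{2\pi iQ}$ equals a
character of the holonomy along the monopole worldlines. The
nonabelian Witten effect is therefore an identity at finite lattice
spacing, for any action and any $\theta$. The main result is an exact
representation of the partition function at $\theta=2\pi k$ as an
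average of Wilson loops at $\theta=0$. Every irreducible
representation of $SU(N)$ occurs. At strong coupling and for $\theta$
near $2\pi k$ we also prove that the elementary 't~Hooft loop obeys
an area law unless $N$ divides $k$, while a dyon loop obeys a
perimeter law.
\end{abstract}

\maketitle

Dirac~\cite{Dirac} described a magnetic charge by a potential that is
singular on a string. Multiplied by a constant matrix $\bn$, this
potential becomes a monopole of nonabelian gauge theory. The allowed
matrices were classified in~\cite{GNO}. The worldline of such a
monopole is an 't~Hooft loop, which together with the Wilson loop
distinguishes the phases of the theory~\cite{tH78}.
Witten~\cite{Witten} found that the theta-term gives a monopole an
electric charge. One therefore expects that, as $\theta$ grows, dyons
replace monopoles as the condensate of the confining
vacuum~\cite{tH81}.

Zubkov~\cite{Z} proposed a quantum form of this effect for pure
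$SU(N)$ theory. For integer $\bn$ and $\theta=4\pi M$ ($M$ integer,
or half-integer if $N=2$) he expressed the partition function with
monopoles as an average of $SU(N)$ Wilson loops at $\theta=0$. The
derivation is formal, since the action and a mass counterterm are
infinite. Kapustin~\cite{K} later showed that a monopole may carry
any representation of the centralizer of $\bn$, and that
$\theta\to\theta+2\pi$ adds $\bn$ to its electric weight.
Henningson~\cite{Hen} gave a topological proof of the corresponding
shift of $N$-ality. The classical relation between topological charge
and the twist of a monopole loop was studied in~\cite{Jahn,GKT}. All
these arguments concern continuum fields.

With a lattice cutoff, exact results are known for $U(1)$ in the
Villain formulation~\cite{SG,AKT}. Onoda~\cite{O} treated compact
$U(1)$ links by cutting a tube out of the lattice. He recovered the
induced Wilson loop in the classical continuum limit and left the
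nonabelian case open. For $SU(N)$, a lattice topological charge is
known in the presence of closed $Z_N$ sheets~\cite{Abe}, that is,
without monopoles. When the sheet ends on a monopole, simulations of
$SU(2)$ theory find a continuous distribution of the topological
charge and give evidence that the dyon is screened at
$\theta=2\pi$~\cite{Wat}. A semiclassical analysis of dyon loops is
given in~\cite{HT}. We know of no exact formula for the nonabelian
effect in a regularized functional integral.

Here we obtain such a formula for every $N$, every charge $\bn$ and
every $\theta$. We define a local lattice topological charge in the
presence of monopoles and compute its fractional part,
Eq.~(\ref{exp}). Kapustin's rule then holds as an identity between
finite-dimensional integrals, Eq.~(\ref{shift}). Integration over the
colour orientation of the monopoles gives the representation by
$SU(N)$ Wilson loops, Eqs.~(\ref{sum}) and (\ref{main}). It extends
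the formula of~\cite{Z} to all multiples of $2\pi$ and to fractional
charges, corrects the induced weight by a factor of two, and
specifies actions for which the formula is true. Finally, we prove at
strong coupling the screening pattern observed in~\cite{Wat}.

Several tools are borrowed. Cell by cell interpolation of lattice
fields goes back to~\cite{Lu,GKSW}. A density defined modulo integers
by Chern--Simons terms appears in~\cite{Sei,Chen}, and~\cite{Sei}
studies the theta-term at strong coupling. Large cells around a
defect are a form of the excision method~\cite{Exc,O}. The boundary
term that produces the electric charge is the usual continuum one,
and coherent states are used as in~\cite{DP,Z}. The new ingredient is
a local covariant interpolation around a nonabelian monopole.

We begin with the geometry and the abelian potentials. Take a
periodic lattice of side $L$ and unit spacing, divided into blocks of
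odd side $R$. The worldlines $j_a$ are closed self-avoiding paths
through the centres of neighbouring blocks. Each bounds an oriented
Dirac sheet $\Sigma_a$ on the dual lattice. We regard every block
visited by $j_a$ as a single 4-cell, and every face crossed by $j_a$
as a single 3-cell. These cells form the {\it core} of $j_a$, and
$|j_a|$ is the number of its 4-cells. All remaining cells, including
all plaquettes, are unit cells and are called {\it ordinary}. The
cores are disjoint, and $\Sigma_a$ avoids the cores of the other
worldlines. For $R=1$ this is the usual lattice.

Let $X$ be the torus with a thin tube around each $j_a$ removed. Its
boundary consists of the manifolds $S^2\times j_a$. Let ${\cal A}_a$
be a Dirac potential with string $\Sigma_a$. Thus ${\cal A}_a$ is a
connection, with curvature ${\cal F}_a$, in a line bundle $\Lambda_a$
over $X$ that is trivialized outside $\Sigma_a$. We take it to vanish
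on the other cores, and on $S^2\times j_a$ to be the pull-back of the
unit monopole on $S^2$. This is possible because a line bundle on
$S^2\times S^1$ is fixed by its degree on $S^2$, and connections can
be patched. Our sign convention is
\begin{equation}
\int_{S^2\times j_a}\psi\wedge{\cal F}_a=2\pi\oint_{j_a}\psi
\label{flux}
\end{equation}
for any 1-form $\psi$ on $j_a$, with the orientation of $\partial X$.
The intersection numbers of the sheets are
\begin{equation}
I_{aa'}=\frac{1}{4\pi^2}\int_X{\cal F}_a\wedge{\cal F}_{a'} .
\end{equation}
They are integers. Indeed, $X$ can be closed by copies of
$S^2\times D^2$, and the connections extend there with vanishing
integrand.

Now we embed these potentials into $SU(N)$. The charge of a monopole
is given by integers $m_1\geq\dots\geq m_N$:
\begin{equation}
\bn={\rm diag}(m_1,\dots,m_N)-\frac{|m|}{N},\qquad |m|=\sum_i m_i .
\end{equation}
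The monopoles of~\cite{Z} have $|m|=0$. The elementary 't~Hooft loop
has $m=(1,0,\dots,0)$. Let $H\subset SU(N)$ be the connected group of
block diagonal matrices that commute with $\bn$. The determinants of
the blocks, raised to the corresponding powers $m_i$ and multiplied,
define a character $\chi$ of $H$:
\begin{equation}
\chi(e^{iY})=e^{i\Tr\bn Y}. \label{chi}
\end{equation}

The reference field $A_0=\sum_a\bn_a{\cal A}_a$ is the traceless part
of a connection in
$E=\bigoplus_i\bigotimes_a\Lambda_a^{m_{a,i}}$. By a {\it field} we
mean $A=A_0+\alpha$, where $\alpha$ is a traceless Hermitian 1-form
with values in ${\rm End}\,E$. It is piecewise smooth, with
continuous tangential components. Its strength $F$ equals
$dA+iA\wedge A$ outside the sheets and has no string singularity.
Gauge transformations are unitary automorphisms of $E$ with unit
determinant. On the core of $j_a$ the constant matrices from $H_a$
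are gauge transformations that preserve $A_0$.

We need three standard facts. First, $\pi_0$, $\pi_1$ and $\pi_2$ of
$SU(N)$ vanish. Hence a gauge transformation given on a subcomplex
extends over any complex of dimension at most three. Second, for two
fields $A$ and $A'=A+\alpha$ on a region $X'\subset X$,
\begin{eqnarray}
&&\int_{X'}\Tr(F'\wedge F'-F\wedge F)\label{CS}\\
&&=\int_{\partial X'}\Tr\Big(2\alpha\wedge F+\alpha\wedge d_A\alpha
+\frac{2i}{3}\alpha^3\Big).\nonumber
\end{eqnarray}
Third, if the two fields are gauge equivalent on $\partial X'$, this
difference lies in $8\pi^2{\mathbb Z}$. To see it, glue two copies of
$X'$ by the gauge transformation. The difference divided by $8\pi^2$
is the integral of $-c_2+\frac{N-1}{2N}c_1^2$ over the double. The
term $c_1^2$ cancels, since the trace of the curvature of $E$ is the
same on both halves.

The lattice variables are the link matrices $U_{xy}\in SU(N)$, taken
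in the trivialization outside the sheets. On an ordinary cell, $E$
has a smooth unitary frame that agrees with this trivialization at
the vertices. We call it an {\it untwisted frame}. In it a field is a
regular $su(N)$ potential, and the link matrices are changed by fixed
central factors. Evaluating these factors on $A_0$, we find that the
plaquette matrix $U_p$ becomes $z_pU_p$, where
\begin{equation}
z_p=\exp\Big[i\sum_a\bn_a\Big(\int_p{\cal F}_a
-\oint_{\partial p}{\cal A}_a\Big)\Big]\in Z_N .
\end{equation}
This is the usual twist on the plaquettes pierced by the sheets.

In every 3-cell $c$ we fix a vertex $v_c$. If $c$ belongs to a core,
we attach to it one more variable $g_c\in SU(N)$. The matrix
$g_c\bn g_c^\dagger$ is the colour orientation of the monopole. All
quantities must be invariant under
\begin{equation}
U_{xy}\to\kappa_xU_{xy}\kappa_y^\dagger,\qquad
g_c\to\kappa_{v_c}g_c\,l_c, \label{sym}
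\end{equation}
with $\kappa_x\in SU(N)$ and $l_c\in H$.

Let the worldline enter a 4-cell $h$ through $c$ and leave it through
$c'$. Fix a lattice path $\gamma_h$ in $\partial h$ from $v_c$ to
$v_{c'}$. These paths form a closed contour $\gamma_a$ that runs
along $j_a$. Put
\begin{equation}
V_h=g_c^\dagger\,U(\gamma_h)\,g_{c'} .
\end{equation}
Almost every $V$ has a unique Gauss decomposition $V=V_-V_0V_+$,
where $V_0$ is block diagonal and $V_\mp$ are block lower and upper
triangular with unit diagonal blocks. Let $u(V)\in H$ be the unitary
factor in the polar decomposition of $V_0$, and $u_h=u(V_h)$. By
uniqueness, $u_h\to l_c^\dagger u_hl_{c'}$ under (\ref{sym}). The
{\it monopole holonomy} $u_a$ is the ordered product of the $u_h$
along $j_a$. The leading principal minors $\Delta_i$ of $V$ and $V_0$
agree when $i$ ends a block. Therefore
\begin{equation}
\chi(u(V))=\frac{\omega(V)}{|\omega(V)|},\quad
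\omega(V)=\prod_{i=1}^{N-1}\Delta_i(V)^{m_i-m_{i+1}} .
\label{omega}
\end{equation}
The minor $\Delta_i$ is the highest weight matrix element of the
$i$-th antisymmetric representation. Thus
$\omega(V)=\langle\bn|\pi_\bn(V)|\bn\rangle$, where $\pi_\bn$ is the
irreducible representation with highest weight $\bn$.

Next we construct a field $A$ from $(U,g)$, in order of increasing
dimension of the cells. On each link we take any field with
transporter $U_{xy}$. On a plaquette we use an untwisted frame and
coordinates $0\leq x_1,x_2\leq1$. Let $Y_p$ be the traceless
Hermitian matrix of least norm with $e^{iY_p}=z_pU_p$, where $U_p$ is
based at the origin. It is unique for almost every $U$. The potential
$Y_p\,x_1dx_2$ has the required holonomy, so on $\partial p$ it is
gauge equivalent to the field already chosen, by a unique
transformation equal to $1$ at the origin. We extend this
transformation over $p$ and apply it to the potential.

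A single rule serves for both kinds of 3-cells. For a core cell put
$D=A_0$. For an ordinary cell use an untwisted frame and put $D=0$,
$g_c=1$, $H=SU(N)$. For each vertex $v$ of $\partial c$ fix a lattice
path in $\partial c$ from $v_c$ to $v$, trivial if $v=v_c$. If the
point $y$ lies in a plaquette that contains $v$, continue this path
by a straight segment to $y$. Let $P^A_v(y)$ and $P^D_v(y)$ be the
transporters of $A$ and $D$ along it, as maps from the fibre at $y$
to the fibre at $v_c$. Let $t_v$ be bilinear on each plaquette, equal
to $1$ at $v$ and to $0$ at the other vertices. On $\partial c$ we
define
\begin{equation}
\Phi=\sum_vt_v\,\Phi_vM_v,\qquad
\Phi_v=(P^A_v)^{-1}g_c\,P^D_v . \label{Phi}
\end{equation}
We take $M_v=1$ whenever this makes $\Phi$ invertible everywhere.
Under a gauge transformation $\kappa$ of $A$, combined with
$g_c\to\kappa(v_c)g_cl$, we then have
\begin{equation}
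\Phi\to\kappa\,\Phi\,l , \label{cov}
\end{equation}
because $l\in H$ commutes with $P^D_v$.

For rough fields $M_v=1$ may fail, and we proceed as follows. Fix a
sequence of collections $(M_v)$ of piecewise smooth sections of
${\rm End}\,E$ with $M_{v_c}(v_c)=1$, uniformly dense among the
continuous ones. Take its first member for which $\Phi$ is
invertible. Such a member exists: for any gauge transformation $\Psi$
with $\Psi(v_c)=g_c$, the choice $M_v=\Phi_v^{-1}\Psi$ gives
$\Phi=\Psi$, and invertibility is an open condition. The selected
member does not depend on $\kappa$.

To keep the dependence on $l$ in (\ref{cov}), we apply this selection
to $g_cl_0$ and then multiply $\Phi$ by $l_0^{-1}$ on the right. Here
$l_0\in H$ makes the list of real and imaginary parts of the entries
of $(g_cl_0)^\dagger U(\gamma)g_cl_0$ lexicographically least, with
$\gamma$ running over a fixed basis of lattice loops in $\partial c$
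based at $v_c$. There are at least five such loops, and two generic
elements of $SU(N)$ have only the centre as common centralizer. So
for almost every $U$ the element $l_0$ is unique up to the centre,
which cancels in $\Phi$. All these choices are Borel functions of
$(U,g)$. On ordinary cells we make them in a translation invariant
way.

Take the unitary factor of $\Phi$ and divide it by the $N$-th root of
its determinant that equals $1$ at $v_c$. This root exists because
$\partial c$ is simply connected and $\Phi(v_c)=g_c$. The result is a
gauge transformation $\hat\Phi$ that obeys (\ref{cov}). On
$\partial c$ write $A$ as the transform of $D+\alpha$ by $\hat\Phi$.
Pull $\alpha$ back along the rays from the centre of $c$, using
parallel transport with $D$. Multiply it by a fixed cutoff $\tau$
that equals $1$ on $\partial c$ and vanishes near the centre,
including the small sphere $c\cap\partial X$ of a core cell. Extend
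$\hat\Phi$ over $c\cap X$ so that it equals $1$ on that sphere. We
define $A$ in $c$ as the transform of $D+\tau\alpha$ by this
extension. In particular, $A=A_0$ on the small spheres.

It remains to define the field on the cylinder $h\cap\partial X$ in a
core 4-cell. There we put
\begin{equation}
A=A_0+b,\qquad {\rm P}\exp\Big(i\int_{j\cap h}b\Big)=u_h ,
\label{cyl}
\end{equation}
where $b$ is a 1-form on the worldline with values in the Lie algebra
of $H$.

Let us check covariance. At every step the remaining choices (the
field on a link, the extensions, the form $b$) change $A$ by a gauge
transformation that is trivial on the boundary of the cell. The rules
for links and plaquettes commute with $\kappa$, and by (\ref{cov}) so
does the rule for 3-cells. Under $l_c$ the field $D+\tau\alpha$ is
transformed by the constant $l_c^{-1}$, while
$\hat\Phi\to\hat\Phi l_c$ on $\partial c$. The net change of $A$ is a
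gauge transformation equal to $1$ on $\partial c$ and to $l_c^{-1}$
on the small sphere. For an ordinary cell this shows that the choice
$g_c=1$ is immaterial. In the core the transformation continues along
the cylinder as an $H$-valued function that takes the old $b$ to the
new one, because $u_h\to l_c^\dagger u_hl_{c'}$. Hence the gauge
class of $A$ on $\partial(h\cap X)$ depends only on the variables in
$h$ and is invariant under (\ref{sym}).

Extend $A$ into the 4-cells in any way, and set
\begin{equation}
q(h)\equiv\frac{1}{8\pi^2}\int_{h\cap X}\Tr F\wedge F\pmod 1 .
\label{q}
\end{equation}
We choose the representative with $-\frac12<q-q_0\leq\frac12$. Here
$q_0=0$ for ordinary cells, and $q_0$ is a fixed number with
$|q_0|\leq\frac12$ for each core cell. The choice of representative
amounts to adding instantons inside $h$. By the third fact above,
$q(h)$ is a function of the variables in $h$ alone and is invariant
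under (\ref{sym}). Also $|q(h)|\leq1$. The topological charge is
$Q=\sum_hq(h)$.

Two properties justify this name. The first is the continuum limit.
Let all $z_pU_p$ in an ordinary 4-cell be close to $1$. Then $M_v=1$
works, and $q$ is a smooth function of the logarithms of the links in
the axial gauge. It is invariant under conjugation and vanishes at
the origin. The algebra $su(N)$ has no invariant linear form and only
one invariant bilinear form. For a smooth field and lattice spacing
$\xi$ this gives
\begin{equation}
q=\xi^4\,T^{\mu\nu\rho\sigma}\,\Tr F_{\mu\nu}F_{\rho\sigma}
+O(\xi^5)
\end{equation}
with universal numbers $T$. To find them, take constant diagonal
fields with fixed integer fluxes on a large torus without monopoles.
All $q(h)$ are equal. In suitable gauges our rules give a diagonal
field of strength $O(L^{-2})$ with the same plaquette fluxes. It
extends into the 4-cells with strength of the same order, so $q(h)$
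equals its integral exactly. For a sum of line bundles on the torus
the total integral depends only on the fluxes. Letting $L\to\infty$
we get $T^{\mu\nu\rho\sigma}=\epsilon^{\mu\nu\rho\sigma}/32\pi^2$.

The second property is smoothness near the Dirac field. Fix the
worldlines and the ${\cal A}_a$ in units of the block size, and let
$R$ be large. The strength $F_0$ of $A_0$ is then $O(R^{-2})$ on all
ordinary cells. Take for $U$ the transporters of $A_0$, and $g=1$.
Then $Y_p=\int_pF_0$, the $V_h$ are diagonal, and the $\Phi_v(y)$
that contribute at a given $y$ differ by $O(R^{-2})$. So $M_v=1$
works in every cell, and it continues to work for nearby
configurations. Choose $q_0$ in each core cell to be the value of
(\ref{q}) at this configuration. Then every $q(h)$ is smooth in a
neighbourhood of its orbit under (\ref{sym}). We call a configuration
{\it regular} if it lies in such a neighbourhood in every 4-cell.

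We now compute the effect of the theta-term. No regularity is assumed
from here on. The integrals (\ref{q}) add up to the integral over
$X$. Apply (\ref{CS}) to $A_0$ and $A$. On $S^2\times j_a$ we have
$\alpha=b$ and $F_0=\bn_a{\cal F}_a$. The form $b$ is pulled back
from a curve and commutes with $A_0$, so only the term
$2\,\Tr b\wedge F_0$ survives. With (\ref{flux}) we obtain, modulo
integers,
\begin{equation}
Q\equiv\frac12\sum_{a,a'}I_{aa'}\Tr\bn_a\bn_{a'}
+\frac{1}{2\pi}\sum_a\oint_{j_a}\Tr\bn_ab . \label{Q}
\end{equation}
By (\ref{chi}) and (\ref{cyl}) it follows that for almost every
$(U,g)$
\begin{eqnarray}
e^{2\pi iQ}&=&\eta\prod_a\chi_a(u_a),\label{exp}\\
\eta&=&\exp\Big(i\pi\sum_{a,a'}I_{aa'}\Tr\bn_a\bn_{a'}\Big).\nonumber
\end{eqnarray}
The phase $\eta$ does not depend on the fields. For integer charges
$\Tr\bn^2$ is even and $\eta=1$. Without monopoles and sheets, $Q$ is
an integer. Two closed elementary sheets that cross once positively
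give $Q\equiv-1/N$, the fractional charge of~\cite{Abe}. Along a path
of regular configurations, $2\pi Q$ changes by the increment of
$\sum_a\arg\chi_a(u_a)$. This is a lattice form of the product of
magnetic flux and winding in~\cite{GKT}.

Let $e^{-S[U,g]}$ be any bounded weight that is invariant under
(\ref{sym}), and let $\rho_a$ be a representation of $H_a$. With
normalized Haar measures, the partition function with dyon worldlines
is
\begin{equation}
Z_\rho(\theta)=\int dU\,dg\;e^{-S+i\theta Q}\prod_a\Tr\rho_a(u_a).
\end{equation}
For pure monopoles all $\rho_a$ are trivial and we write $Z(\theta)$.
Equation (\ref{exp}) gives, for every real $\theta$ and integer $k$,
\begin{equation}
Z_\rho(\theta+2\pi k)=\eta^k\,Z_{\rho\otimes\chi^k}(\theta).
\label{shift}
\end{equation}
This is the rule of~\cite{K}, now with no lattice corrections. The
weight may, for example, be supported on regular configurations. Then
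$Q$ is smooth on its support, and the field around each worldline
stays close to the Dirac field of charge $\bn$.

To pass to Wilson loops of the whole group $SU(N)$, let the
orientation enter the action only through a kinetic term on the
worldline:
\begin{equation}
e^{-S[U,g]}=e^{-S_0[U]}\prod_h w(V_h). \label{act}
\end{equation}
Here $S_0$ is any gauge invariant action, the product runs over the
core 4-cells, and $w$ is bounded with $w(lVl')=w(V)$ for $l,l'\in H$.
The function $w$ may depend on the worldline. At $\theta=2\pi k$ each
core cell contributes $K(V_h)$, where $K(V)=w(V)\chi(u(V))^k$. Expand
it in the irreducible representations $\pi_\lambda$, of dimension
$d_\lambda$:
\begin{eqnarray}
K(V)&=&\sum_\lambda d_\lambda\Tr[K_\lambda\pi_\lambda(V)],\nonumber\\
K_\lambda&=&\int dV\,K(V)\,\pi_\lambda(V^\dagger).
\end{eqnarray}
Every $g_c$ appears in two neighbouring factors. By Schur
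orthogonality, for any matrices $B$ and $B'$,
\begin{equation}
\int dg\,\Tr[\pi_\lambda(g)B]\,\Tr[\pi_{\lambda'}(g^\dagger)B']
=\frac{\delta_{\lambda\lambda'}}{d_\lambda}\Tr BB' .
\end{equation}
This joins the factors one by one. The last integration averages over
conjugation and gives $W_\lambda[\gamma_a]/d_\lambda$, where
$W_\lambda[\gamma]=\Tr\pi_\lambda(U(\gamma))$. Therefore
\begin{eqnarray}
Z(2\pi k)&=&\eta^k\int dU\,e^{-S_0[U]}\label{sum}\\
&&\times\prod_a\sum_\lambda\Tr\big(K_{a,\lambda}^{|j_a|}\big)\,
W_\lambda[\gamma_a].\nonumber
\end{eqnarray}
The series converges absolutely and uniformly, since $|j_a|\geq2$,
the $K_\lambda$ are uniformly bounded, and
$\sum_\lambda d_\lambda\Tr K_\lambda^\dagger K_\lambda=\int dV|K|^2$.

For $k\geq0$ choose $w=|\omega|^k$. By (\ref{omega}), $K=\omega^k$ is
the highest weight matrix element of $\pi_{k\bn}$. Then $K_\lambda$
vanishes for $\lambda\neq k\bn$, and
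$K_{k\bn}=|k\bn\rangle\langle k\bn|/d_{k\bn}$. A single term remains:
\begin{equation}
Z(2\pi k)=\eta^k\!\int\! dU\,e^{-S_0[U]}\prod_a
\frac{W_{k\bn_a}[\gamma_a]}{(d_{k\bn_a})^{|j_a|}} . \label{main}
\end{equation}
The right-hand side contains no theta-term. For $k<0$ one takes
$w=|\omega|^{|k|}$ and obtains the conjugate representations. The
factor $d^{-|j|}$ is the mass renormalization found in~\cite{Z}.

The condition (\ref{act}) matters. If the action ties $g_c$ to the
magnetic flux through $\partial c$, as it does when supported on
regular configurations, the integration above does not apply. The
induced operator is then $\chi(u)^k$ of (\ref{shift}). For a holonomy
$u\in H$ it is only one of the characters of $H$ into which
$\Tr\pi_{k\bn}(u)$ decomposes.

Let us list the representations that appear. In (\ref{sum}) one has
$\pi_\lambda(l)K_\lambda=\chi(l)^kK_\lambda$. So $\pi_\lambda$ can
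contribute only if it contains a vector on which $H$ acts by
$\chi^k$. In (\ref{main}) the Young diagram has rows of length
$k(m_i-m_N)$. At $\theta=2\pi$ every irreducible representation of
$SU(N)$ occurs, for exactly one charge $\bn$. Integer charges give
those of zero $N$-ality. Up to conjugation, which depends on the
orientation convention, the list in~\cite{Z} is ours for integer
$\bn$ and $k=M$. It thus belongs to $\theta=2\pi M$ and not to
$\theta=4\pi M$: the coefficient of the line integral in (\ref{Q}) is
twice the one used there. Our value agrees with~\cite{Witten,K,GKT}.
For instance, at $\theta=2\pi$ the $SU(2)$ monopole $\bn=\sigma_3$
acquires isospin $1$, and isospin $\frac12$ requires
$\bn=\sigma_3/2$.

Finally we use (\ref{shift}) to find which loops are screened. Take
$R=1$ and the Wilson action
$S=-\frac{\beta}{N}\sum_p{\rm Re}\,\Tr z_pU_p$. Let $j$ be a single
rectangle with sides $r$ and $t$, and let $L\geq2\max(r,t)+2$. Put
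\begin{equation}
\theta=2\pi k+\delta,\qquad \varepsilon=6|\beta|+|\delta| .
\end{equation}
Let $\rho$ be irreducible, with $e^{2\pi i/N}\in H$ acting as
$e^{2\pi i\nu/N}$. Denote by $Z_{\rm vac}$ the partition function
without the monopole. We shall show that there are numerical
constants $\varepsilon_0>0$ and $C$ such that for
$\varepsilon\leq\varepsilon_0$
\begin{equation}
C^{-|j|}\leq\Big|\frac{Z_\rho(\theta)}{Z_{\rm vac}(\theta)}\Big|
\leq C^{|j|}\quad\mbox{if }\rho=\chi^{-k}, \label{per}
\end{equation}
while for $\nu+k|m|\not\equiv0\pmod N$
\begin{equation}
\Big|\frac{Z_\rho(\theta)}{Z_{\rm vac}(\theta)}\Big|\leq
C^{|j|}\,(C\varepsilon)^{(r-1)(t-1)}\dim\rho . \label{area}
\end{equation}

By (\ref{shift}) and the periodicity of $Z_{\rm vac}$ it is enough to
take $k=0$. We then use the strong coupling expansion~\cite{OS}.
Assign to each hypercube the six plaquettes at its lowest corner, so
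that
\begin{equation}
e^{-S+i\delta Q}=\prod_h(1+\phi_h),\qquad|\phi_h|\leq2\varepsilon .
\end{equation}
Here $\phi_h$ is an invariant function of the variables in $h$, and
we assumed $\varepsilon\leq1$. Say that two hypercubes touch if they
share a vertex. Integrals over sets that do not touch factorize. At
most $C^s$ connected sets of $s$ hypercubes contain a given one; the
constant $C$ may grow from line to line.

For a set $\Omega$ of hypercubes let
$\Xi(\Omega)=\int\prod_{h\in\Omega}(1+\phi_h)$. For small
$\varepsilon$ the sum of $(2\varepsilon e^2)^{|\Gamma|}$ over the
connected sets $\Gamma$ that touch a given hypercube is at most $1$.
Under this condition the theorem of Koteck\'y and Preiss~\cite{KP}
gives $\Xi(\Omega)\neq0$ and
\begin{equation}
\log\Xi(\Omega)=\sum_{\Gamma\subset\Omega}\varphi(\Gamma),\quad
\sum_{\Gamma\ni h}|\varphi(\Gamma)|\,e^{|\Gamma|}\leq1 . \label{KP}
\end{equation}
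The sets $\Gamma$ are connected, and $\varphi(\Gamma)$ depends only
on the integrals $\int\prod_{h\in\Gamma'}\phi_h$ with
$\Gamma'\subset\Gamma$.

A connected set of $s$ hypercubes lies in a box of side $s$. Suppose
that $s<L$ and that the box contains no core hypercube. Then the
twist $z_p$ is a closed, hence exact, $Z_N$ cochain on the box.
Multiplication of the links by central elements removes it. Since $q$
on ordinary cells is defined in untwisted frames, $\varphi(\Gamma)$
is the same as in the vacuum. By (\ref{KP}) the remaining sets give
\begin{equation}
\Big|\log\frac{Z(\delta)}{Z_{\rm vac}(\delta)}\Big|\leq
2|j|\sum_{s\geq1}(2s)^4e^{-s}+2L^4e^{-L}.
\end{equation}
This proves (\ref{per}).

To prove (\ref{area}), expand $\prod(1+\phi_h)$ over sets of
hypercubes. Let $\Gamma$ be the union of those components of a set
that touch the core. Summation over the other components gives
\begin{equation}
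Z_\rho(\delta)=\sum_\Gamma\Xi(\Omega_\Gamma)\int dU\,dg\;
\Tr\rho(u)\prod_{h\in\Gamma}\phi_h , \label{pol}
\end{equation}
where $\Omega_\Gamma$ consists of the hypercubes that touch neither
$\Gamma$ nor the core. Its complement has at most $81(|\Gamma|+|j|)$
elements. So (\ref{KP}) and (\ref{per}) give
$|\Xi(\Omega_\Gamma)/Z_{\rm vac}|\leq C^{|\Gamma|+|j|}$. The union of
$\Gamma$ and the core is connected, so there are at most $C^{s+|j|}$
terms with $|\Gamma|=s$. In each of them the integral is bounded by
$(2\varepsilon)^s\dim\rho$.

It remains to see that the integral vanishes if $s<(r-1)(t-1)$.
Project the lattice onto the plane of $j$. Each hypercube covers one
plaquette. Hence there are plaquettes $p$ inside $j$ and $p'$ outside
$j$ that are covered by neither $\Gamma$ nor the core. Join them by a
path on the dual planar lattice. Multiply every link whose projection
crosses this path by $e^{\pm2\pi i/N}$, according to the sign of the
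crossing. Only the plaquette matrices above $p$ and $p'$ change. On
each hypercube of $\Gamma$ this substitution is therefore a central
gauge transformation. It preserves $\phi_h$ at fixed $g$, because the
centre lies in $H$. It also preserves the Haar measure. But the
projection of the contour $\gamma$ has intersection number $\pm1$
with the path, so $\Tr\rho(u)$ is multiplied by
$e^{\pm2\pi i\nu/N}\neq1$. The integral is thus zero, and the sum of
(\ref{pol}) over $s\geq(r-1)(t-1)$ gives (\ref{area}).

For the elementary monopole $|m|=1$. Near $\theta=2\pi k$ its bare
loop therefore obeys an area law unless $N$ divides $k$, whereas the
dyon of electric weight $-k\bn$ obeys a perimeter law. For $N=2$ and
$k=1$ this is the pattern reported in~\cite{Wat}.

To summarize, a Dirac monopole of any charge $\bn$ in $SU(N)$ lattice
gauge theory acquires exactly the electric weight $k\bn$ when
$\theta$ is shifted by $2\pi k$. The statement holds for each
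configuration separately, and so for any action. When the colour
orientation of the monopole has only a worldline kinetic term, the
partition function is an average of $SU(N)$ Wilson loops in the model
without theta-term.

Some questions remain open. Our monopoles are external, and we have
not discussed the instability~\cite{BN} of those with large charge.
On rough fields $Q$ is discontinuous and depends on auxiliary
choices. The identities and bounds above hold for all these choices,
but we do not claim them for other lattice definitions, such as the
gradient flow charge used in~\cite{Wat}. Equations (\ref{exp}),
(\ref{shift}), (\ref{sum}) and (\ref{main}) are valid at every
coupling. The bounds (\ref{per}) and (\ref{area}) are proved only at
strong coupling, and we make no claim about the existence of the
quantum continuum limit.

\begin{thebibliography}{99}

\bibitem{Dirac}
P.A.M. Dirac, Proc. Roy. Soc. {\bf A 133}, 60 (1931).

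\bibitem{GNO}
P. Goddard, J. Nuyts and D. Olive, Nucl. Phys. {\bf B 125}, 1 (1977).

\bibitem{tH78}
G. 't Hooft, Nucl. Phys. {\bf B 138}, 1 (1978).

\bibitem{Witten}
E. Witten, Phys. Lett. {\bf B 86}, 283 (1979).

\bibitem{tH81}
G. 't Hooft, Nucl. Phys. {\bf B 190}, 455 (1981);
J.L. Cardy and E. Rabinovici, Nucl. Phys. {\bf B 205}, 1 (1982).

\bibitem{Z}
M.A. Zubkov, ``Dirac monopoles embedded into $SU(N)$ gauge theory
with $\theta$-term'', arXiv preprint (September 2002).

\bibitem{K}
A. Kapustin, Phys. Rev. {\bf D 74}, 025005 (2006), hep-th/0501015.

\bibitem{Hen}
M. Henningson, ``Wilson-'t Hooft operators and the theta angle'',
hep-th/0603188.

\bibitem{Jahn}
O. Jahn, ``Instantons and monopoles in general Abelian gauges'',
hep-th/9909004.

\bibitem{GKT}
I. Garcia Garcia, M. Kongsore and K. Van Tilburg, arXiv:2506.14867;
M. Kongsore and D. Sehayek, arXiv:2612.27336.

\bibitem{SG}
T. Sulejmanpasic and C. Gattringer, arXiv:1901.02637;
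M. Anosova, C. Gattringer and T. Sulejmanpasic, JHEP {\bf 04}, 120
(2022), arXiv:2201.09468.

\bibitem{AKT}
S. Aoki, Y. Kikukawa and T. Takemoto, arXiv:2604.08736.

\bibitem{O}
S. Onoda, ``'t Hooft line in 4D $U(1)$ lattice gauge theory and a
microscopic description of dyon's statistics'', arXiv:2505.05050.

\bibitem{Abe}
M. Abe, O. Morikawa, S. Onoda, H. Suzuki and Y. Tanizaki,
JHEP {\bf 08}, 118 (2023), arXiv:2303.10977.

\bibitem{Wat}
H. Watanabe, I. Kanamori, O. Morikawa, Y. Nagai, Y. Tanizaki and
A. Tomiya, JHEP {\bf 10}, 068 (2026), arXiv:2606.13428; also
arXiv:2610.31281.

\bibitem{HT}
Y. Hayashi and Y. Tanizaki, JHEP {\bf 05}, 303 (2026),
arXiv:2601.02058.

\bibitem{Lu}
M. L\"uscher, Commun. Math. Phys. {\bf 85}, 39 (1982);
A. Phillips and D. Stone, Commun. Math. Phys. {\bf 103}, 599 (1986).

\bibitem{GKSW}
M. G\"ockeler, A.S. Kronfeld, G. Schierholz and U.-J. Wiese,
hep-lat/9208006;
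P. Hern\'andez and R. Sundrum, hep-lat/9602017.

\bibitem{Sei}
N. Seiberg, Phys. Lett. {\bf B 148}, 456 (1984).

\bibitem{Chen}
J.-Y. Chen, arXiv:2406.06673;
P. Zhang and J.-Y. Chen, arXiv:2411.07195.

\bibitem{Exc}
M. Abe, O. Morikawa, S. Onoda, H. Suzuki and Y. Tanizaki,
arXiv:2304.14815.

\bibitem{DP}
D. Diakonov and V. Petrov, Phys. Lett. {\bf B 224}, 131 (1989).

\bibitem{OS}
K. Osterwalder and E. Seiler, Ann. Phys. {\bf 110}, 440 (1978).

\bibitem{KP}
R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491
(1986).

\bibitem{BN}
R.A. Brandt and F. Neri, Nucl. Phys. {\bf B 161}, 253 (1979).

\end{thebibliography}
\end{document}
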